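\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\snr}{\mathsf{S}}
\newcommand{\inr}{\mathsf{I}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Yf}{Y_{\mathsf f}}
\newcommand{\Zf}{Z_{\mathsf f}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\tin}{R^{\mathrm{TIN}}}
\allowdisplaybreaks
\begin{document}

\title{Exact Capacity Results for Gaussian Interference Channels with Source Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers Gaussian interference channels whose full-duplex sources overhear one another and may also receive noisy output feedback. Known results approximate the capacity of such channels to within a constant gap. Here the sum-capacity is found exactly, for any number of users, when the sources overhear less well than the destinations hear and the interference is below an explicit level. In this regime cooperation and feedback have no value at all: it is optimal to ignore them and to treat interference as noise. For two users the thresholds are sharp. In sufficiently weak interference, cooperation links weaker than the direct links are useless while a stronger one helps, and output feedback with any fixed amount of noise is useless while noiseless feedback helps. For strong unilateral cooperation, the whole capacity region is determined on an open set of fully connected two-user channels.
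\end{abstract}

\section{Introduction}

A wireless source hears the other sources that use its band. It can forward what it hears, beamform with its neighbors, or precancel the interference that they cause. The alternative is to discard the overheard signal and to have each destination treat interference as noise (TIN). A basic question is when cooperation improves on this alternative, and by how much.

The question has mostly been studied through approximations of the capacity. An approximation cannot distinguish a gain of a few bits from no gain, nor can it certify that a scheme is optimal. This paper gives exact answers for the Gaussian {\em Interference Channel (IC) with source cooperation}, in one regime of weak cooperation and one of strong cooperation.

\subsection{Related Work}

Inner and outer bounds for the IC with source cooperation appear in \cite{HM,YT,TU,PV}, and \cite{PV} approximates the two-user sum-capacity for equally strong cooperation links. For unilateral cooperation, Cardone, Tuninetti, Knopp and Salim \cite{CTKS} derived bounds on $2R_1+R_2$ and $R_1+2R_2$ that are active when interference and cooperation are both weak, and identified a regime in which cooperation adds no generalized degrees of freedom. That paper is the starting point of the present one. Its bounds led to a constant gap for the symmetric channel \cite{CTK}, completing \cite{CTKS2}. Constant gaps are also known for noiseless \cite{ST} and noisy \cite{LTMP} output feedback.

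Exact results are available in limiting or degraded cases. Without cooperation, TIN is sum-rate optimal in sufficiently weak interference \cite{SKC,AV,MK} (see also \cite{Qu}). The proofs in \cite{SKC,AV,MK} rely on the independence of the inputs, which any cooperation link removes. When one source knows the other message in advance, the capacity region is known in weak \cite{WVA,JV} and very strong \cite{MYK} interference. For causal cooperation, \cite{MAA} solves certain degraded and semi-deterministic channels. We know of no earlier exact sum-capacity or capacity region for a fully connected Gaussian IC with independent noises and a finite nonzero cooperation gain. Other models give conflicting hints on what to expect: arbitrarily noisy feedback enlarges the capacity region of the Gaussian multiple access channel \cite{LW}, while very noisy feedback can be useless for the broadcast channel \cite{PP}.

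Our proofs borrow three ideas. Conditional independence of the sources given the overheard signals is used in \cite{PV,CTKS}. Conditioning on the past of the overheard signal and the future of the received signal is used for the relay channel by El Gamal, Gohari and Nair \cite{EGN}. Reverse hypercontractivity was brought to converse proofs in \cite{LHV}, and to relaying by Liu and \"Ozg\"ur \cite{LO}.

\subsection{Contributions and paper organization}

Section~\ref{sec:model} gives the model and the known results that we use. Section~\ref{sec:outer} proves two outer bounds. The main one, Theorem~\ref{th:weak}, holds for $K$ users. It measures how predictable the inputs are from everything that has been overheard, and shows that predictability costs more on the direct links than it earns on the cross links. Section~\ref{sec:cap} derives the exact sum-capacity in weak cooperation (Theorem~\ref{th:sum}), the sharpness of its thresholds (Proposition~\ref{pr:sharp}), and the exact capacity region in strong unilateral cooperation (Theorem~\ref{th:region}).

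\section{System model and known bounds}
\label{sec:model}

Logarithms are natural. We write $\Nc_v$ for the circularly symmetric complex Gaussian law with i.i.d.\ entries of variance $v$, in any dimension.

The {\em $K$-user Gaussian IC with generalized feedback} has input $X=(X_1,\dots,X_K)$ and outputs
\begin{equation}\label{eq:model}
Y=X+T,\quad T:=HX+Z,\qquad \Yf=GX+\Zf,\qquad \tilde Y=Y+\tilde Z .
\end{equation}
The interference matrix $H$ has zero diagonal, and the cooperation matrix $G$ has any number of rows. The noises $Z,\Zf\sim\Nc_1$ and $\tilde Z\sim\Nc_\nu$ are independent and memoryless. Here $\nu\in(0,\infty]$, and $\nu=\infty$ means that there is no output feedback. The direct gains have been absorbed in the power constraints $\frac1N\sum_{i=1}^N\E|X_{ki}|^2\le\snr_k$, with $\snr_k>0$.

The messages $W_k$ are independent and uniform. At time $i$, $\mathsf{Tx}k$ sends a function of $(W_k,\Yf^{i-1},\tilde Y^{i-1})$, and $\mathsf{Rx}k$ decodes $W_k$ from $Y_k^N$. Achievable rates and the capacity region are defined as usual \cite{EK}. Since every source is given all the overheard signals, an outer bound remains valid when each source sees only some of them. TIN uses none of them and achieves
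\[
\tin_k:=\log\big(1+\snr_k/\sigma_k^2\big),\qquad \sigma_k^2:=1+\sum_j|H_{kj}|^2\snr_j .
\]

The {\em IC with unilateral source cooperation} of \cite{CTKS} has two users and no output feedback. With the inputs rescaled to unit power, it reads
\begin{equation}\label{eq:uni}
\begin{gathered}
Y_1=\sqrt{\snr_1}X_1+\sqrt{\inr_2}\,{\rm e}^{{\rm j}\theta_2}X_2+Z_1,\qquad
Y_2=\sqrt{\inr_1}\,{\rm e}^{{\rm j}\theta_1}X_1+\sqrt{\snr_2}X_2+Z_2,\\
\Yf=\sqrt{\Cc}X_1+\Zf,
\end{gathered}
\end{equation}
and only $\mathsf{Tx2}$ observes $\Yf$. Put
\[
\Lambda_1(\rho):=1+\snr_1+\inr_2+2\rho\sqrt{\snr_1\inr_2},\qquad
\Lambda_2(\rho):=1+\snr_2+\inr_1+2\rho\sqrt{\snr_2\inr_1}\cos(\theta_1+\theta_2).
\]

We use two standard block Markov inner bounds for \eqref{eq:uni}; see \cite{HM,YT}. Fix $x,y\in[0,1]$ and $\rho=\sqrt{(1-x)(1-y)}$. The inputs are $X_1=\sqrt{1-x}\,U_0+\sqrt x\,U_1$ and $X_2={\rm e}^{-{\rm j}\theta_2}\sqrt{1-y}\,U_0+\sqrt y\,U_2$, with independent $U_j\sim\Nc_1$. The cloud center $U_0$ carries the message that $\mathsf{Tx1}$ sent in the previous block. $\mathsf{Tx2}$ has decoded this message provided that
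\begin{equation}\label{eq:df}
R_1\le\log(1+\Cc x).
\end{equation}
By backward decoding, $\mathsf{Rx1}$ succeeds if either $R_1\le\log\frac{\Lambda_1(\rho)}{1+\inr_2y}$ (it treats $U_2$ as noise) or $R_1+R_2\le\log\Lambda_1(\rho)$ (it decodes $U_2$ non-uniquely). For $\mathsf{Rx2}$ there are two options.

\noindent Case A) If $\mathsf{Tx2}$ uses dirty paper coding \cite{Costa} against $U_0$, it suffices that
\begin{equation}\label{eq:A}
R_2\le\log\Big(1+\frac{\snr_2y}{1+\inr_1x}\Big).
\end{equation}
Here $\mathsf{Rx1}$ treats $U_2$ as noise.

\noindent Case B) If $\mathsf{Rx2}$ backward decodes both messages, it suffices that
\begin{equation}\label{eq:B}
R_2\le\log(1+\snr_2y),\qquad R_1+R_2\le\log\Lambda_2(\rho).
\end{equation}

The converses use two classical inequalities. The first is the entropy power inequality (EPI), both in its conditional form \cite{EK} and in the form $h(\sum_j\sqrt{w_j}A_j)\ge\sum_jw_jh(A_j)$, for independent $A_j$ and $\sum_jw_j=1$ \cite{DCT}. The latter implies that, for independent $A_j$ with finite second moments of which at most one has nonzero mean,
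\begin{equation}\label{eq:stam}
v\,D\big(P_{\sum_jA_j}\|\Nc_v\big)\le\sum_jv_j\,D(P_{A_j}\|\Nc_{v_j}),\qquad v=\sum_jv_j .
\end{equation}
The second is Borell's reverse hypercontractivity \cite{Borell}; see also \cite{LO}. Let $0<a<b$, and let $A\sim\Nc_a$ and $A'\sim\Nc_{b-a}$ be independent. For positive $\phi$, and with $\|\cdot\|_p=(\E|\cdot|^p)^{1/p}$,
\begin{equation}\label{eq:borell}
\big\|\E[\phi(A+A')\,|\,A]\big\|_q\ge\|\phi(A+A')\|_p
\qquad\text{if } q<p<1\text{ and }\frac ab\le\frac{1-p}{1-q}.
\end{equation}

\section{Novel outer bounds}
\label{sec:outer}

Our main bound has two free parameters. A simple choice for them is made in Section~\ref{sec:cap}.

\begin{theorem}\label{th:weak}
For the channel \eqref{eq:model}, let $\delta\in(0,1)$ and $s>0$ satisfy
\begin{equation}\label{eq:fisher}
G^\dagger G+\delta^{-1}H^\dagger H+(1-\delta+\nu)^{-1}I\preceq sI .
\end{equation}
Put $p_k=\snr_k+1/s$ and $a_{kj}=|H_{kj}|\sqrt{p_j}$, and let $\chi$ be the largest row or column sum of $(a_{kj})$. Define
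\begin{gather*}
u=\frac{(1-\delta)\nu}{1-\delta+\nu},\qquad
\lambda=s\max_k\sigma_k^2,\qquad
\alpha=\max\Big\{\frac{2-2u}{2-u},\frac{2\chi^2}{u}\Big\},\qquad
g=\max_k\frac{\sqrt{p_k}}{1+\snr_k},\\
t=\frac{(1-\alpha)(1-\lambda)}{(1+\alpha)(1+\lambda)},\qquad
\omega=\Big(1+\frac4u\Big)\chi^2+2g\chi,
\end{gather*}
with $u=1-\delta$ if $\nu=\infty$. If $\alpha<1$, $\lambda<1$ and $\omega\le t$, then every achievable rate tuple satisfies
\begin{equation}\label{eq:weighted}
\sum_k\mu_kR_k\le\sum_k\mu_k\tin_k
\end{equation}
for all weights $\mu_1,\dots,\mu_K\in[\omega/t,1]$.
\end{theorem}

The second bound applies when the cooperation link is strong.

\begin{theorem}\label{th:strong}
For the channel \eqref{eq:uni} with $\inr_2>0$ and $\Cc\ge4\max\{\snr_1,\inr_2\}$, every achievable rate pair satisfies
\begin{equation}\label{eq:region}
R_1\le\log(1+\Cc x),\qquad
R_1\le\log\frac{\Lambda_1\big(\sqrt{(1-x)(1-y)}\big)}{1+\min\{\snr_2,\inr_2\}\,y},\qquad
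R_2\le\log(1+\snr_2y)
\end{equation}
for some $x,y\in[0,1]$.
\end{theorem}

Both proofs compare two noisy observations of one input. Ordinary data processing is not enough, because cooperating sources forward their noise, so that after conditioning the noise is neither Gaussian nor independent of the input. The next lemma, an entropic form of \eqref{eq:borell}, shows that the resulting error is {\em linear} in the divergence of the noises from their nominal laws.

\begin{lemma}\label{lem:dp}
Let $X,E,E'$ be random vectors in $\mathbb C^n$ with any joint law. Let $0<a<b$, $\kappa>0$ and $\kappa'>1$ satisfy $a/b\le(1-1/\kappa')/(1+1/\kappa)$. For every probability measure $Q$,
\[
D(P_{X+E'}\|Q*\Nc_{b-a})\le D(P_{X+E}\|Q)
+\kappa\,\E D(P_{E|X}\|\Nc_a)+\kappa'\,\E D(P_{E'|X}\|\Nc_b).
\]
\end{lemma}

\begin{IEEEproof}
For bounded measurable $f$, let $\bar f(z)=\log\int{\rm e}^{f(z+z')}\Nc_{b-a}(dz')$. Then
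\begin{align*}
\E f(X+E')-\kappa'\,\E D(P_{E'|X}\|\Nc_b)
&\le\E\Big[\kappa'\log\int{\rm e}^{f(X+z)/\kappa'}\Nc_b(dz)\Big]\\
&\le\E\Big[-\kappa\log\int{\rm e}^{-\bar f(X+z)/\kappa}\Nc_a(dz)\Big]\\
&\le\E\bar f(X+E)+\kappa\,\E D(P_{E|X}\|\Nc_a).
\end{align*}
The middle step is \eqref{eq:borell} with $p=1/\kappa'$ and $q=-1/\kappa$. The other two use the Donsker--Varadhan formula $D(P\|P')=\sup_f\{\int f\,dP-\log\int{\rm e}^fdP'\}$. The same formula gives $\E\bar f(X+E)\le D(P_{X+E}\|Q)+\log\int{\rm e}^{\bar f}dQ$. Since $\int{\rm e}^{\bar f}dQ=\int{\rm e}^fd(Q*\Nc_{b-a})$, taking the supremum over $f$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:weak}]
Fix a code of length $N$.

{\em Step 1: a public signal that separates the users.}
Split $Z=Z^a+Z^b$ into independent parts with laws $\Nc_\delta$ and $\Nc_{1-\delta}$. Choose $L$ such that $L^\dagger L$ is the difference between the two sides of \eqref{eq:fisher}, and let $Z^c\sim\Nc_1$ be a new independent noise. Consider the vector
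\begin{equation}\label{eq:public}
\big(GX+\Zf,\ \ HX+Z^a,\ \ X+Z^b+\tilde Z,\ \ LX+Z^c\big),
\end{equation}
with the third entry omitted if $\nu=\infty$. It determines $\Yf$ and $\tilde Y$. After scaling, it has the form $\Gamma X+\mathbf Z$ with $\mathbf Z\sim\Nc_1$ and $\Gamma^\dagger\Gamma=sI$. Projecting on the range of $\Gamma$ and on its orthogonal complement shows that it is linearly equivalent to
\[
B=(O,\Xi),\qquad O=X+M,\qquad M=s^{-1}\Gamma^\dagger\mathbf Z\sim\Nc_{1/s},
\]
where $\Xi\sim\Nc_1$ lists the coordinates of the residual $\mathbf Z-\Gamma M$ and is independent of $M$.

Let $\psi=(1-\delta)/(1-\delta+\nu)$. Then $Z=Z^a+\psi(Z^b+\tilde Z)+Z^\circ$, where $Z^\circ\sim\Nc_u$ is independent of $\mathbf Z$. (If $\nu=\infty$, the terms with $\psi$ are absent.) The vectors $Z^a-HM$ and $Z^b+\tilde Z-M$ are scaled blocks of the residual, hence linear in $\Xi$. Therefore
\begin{equation}\label{eq:T}
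T_k=J_k+A_k+Z_k^\circ,\qquad J_k=\sum_{j\ne k}H_{kj}O_j,
\end{equation}
where $A_k$ is linear in $(M_k,\Xi)$. Its variance $r_k$ is at most $1-u$, because $Z_k=(HM)_k+A_k+Z_k^\circ$ is a sum of independent terms.

Each $X_{ki}$ is a function of $(W_k,B^{i-1})$. Thus the whole sequence $Z^\circ$ is independent of the messages and of $B^N$. Also, the likelihood of $B^{i-1}$ is a product of factors that each involve at most one message. Hence
\begin{equation}\label{eq:ci}
(W_1,M_{1i}),\dots,(W_K,M_{Ki}),\ \Xi_i\quad\text{are independent given }B^{i-1}.
\end{equation}

The {\em reference law} of a signal is the law that it would have if all the inputs were independent, with $X_{ki}\sim\Nc_{\snr_k}$. Write $\D(A|V)$ for the mean divergence of $P_{A|V}$ from the reference law of $A$. We have $\D(A|V,V')=\D(A|V)+I(A;V'|V)$, and the chain rule holds for signals that are independent under the reference law. All quantities below are finite, since second moments are finite and $B_i$ and $Y_{ki}$ contain the fresh noises $\mathbf Z_i$ and $Z^\circ_{ki}$.

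The predictability of user $k$ is measured by
\[
d_{ki}=\D(O_{ki}|B^{i-1}),\qquad d_k=\sum_id_{ki}.
\]
By \eqref{eq:ci}, $\D(B^N)=\sum_kd_k$. Let $m_{ki}=\E[X_{ki}|B^{i-1}]$. The identity $D(P_A\|\Nc_p)=D(P_{A-\E A}\|\Nc_p)+|\E A|^2/p$ gives
\begin{equation}\label{eq:mean}
\E|m_{ki}|^2\le p_kd_{ki}.
\end{equation}

{\em Step 2: an identity for the rate.}
In Steps 2--4 we fix $k$ and drop it from $W_k,Y_k,T_k,J_k,A_k$. Define
\[
V_i=(B^{i-1},Y_{i+1}^N),\qquad
\tau_i=I(B_i;Y_{i+1}^N|W,B^{i-1}),\qquad
\Delta_i=\D(T_i|W,V_i),
\]
and put $\tau=\sum_i\tau_i$ and $\Delta=\sum_i\Delta_i$. Since $(W,V_i)$ determines $X_{ki}$,
\[
h(Y_i^N|W,B^{i-1})=h(T_i|W,V_i)+\tau_i+h(Y_{i+1}^N|W,B^i).
\]
Summing over $i$ gives $h(Y^N|W)=\tau+\sum_ih(T_i|W,V_i)$. Let $\Pi_k=\snr_k+\sigma_k^2$. Writing the entropies in terms of divergences, we obtain
\begin{gather}
I(W;Y^N)=N\tin_k-\D(Y^N)-\tau+\Delta+\varrho_k,\label{eq:id}\\
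\varrho_k:=\sum_i\Big(\frac{\E|Y_i|^2-\Pi_k}{\Pi_k}-\frac{\E|T_i|^2-\sigma_k^2}{\sigma_k^2}\Big).\notag
\end{gather}

{\em Step 3: the cost of predictability.}
With $\kappa=(1+\lambda)/(1-\lambda)$, we claim that
\begin{equation}\label{eq:cost}
d_k\le\D(Y^N)+\kappa(\tau+\Delta).
\end{equation}
Telescoping $\D(B^i,Y_{i+1}^N)$ over $i$ gives
\begin{equation}\label{eq:tele}
\sum_jd_j-\D(Y^N)=\sum_i\big[\D(B_i|V_i)-\D(Y_i|V_i)\big].
\end{equation}
Let $B_i'$ be $B_i$ with $O_{ki}$ removed, and let
\[
\tau_i'=I(O_{ki};Y_{i+1}^N|W,B^{i-1})=\D(M_{ki}|W,V_i)\le\tau_i .
\]
By the chain rule and \eqref{eq:ci},
\[
\D(B_i|V_i)\le\D(O_{ki}|V_i)+\D(B_i'|O_{ki},W,V_i)
=\D(O_{ki}|V_i)+\sum_{j\ne k}d_{ji}+\tau_i-\tau_i'.
\]
Apply Lemma~\ref{lem:dp} conditionally on $V_i$, with $(X,E,E')=(X_{ki},T_i,M_{ki})$, $a=\sigma_k^2$, $b=1/s$, $Q=\Nc_{\Pi_k}$ and $\kappa'=\kappa$. This is allowed since $a/b\le\lambda=(\kappa-1)/(\kappa+1)$, and $Q*\Nc_{b-a}=\Nc_{p_k}$ is the reference law of $O_{ki}$. Conditioning on $(W,V_i)$ in place of $(X_{ki},V_i)$ can only increase the two noise terms, so
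\[
\D(O_{ki}|V_i)\le\D(Y_i|V_i)+\kappa\Delta_i+\kappa\tau_i'.
\]
As $\kappa\ge1$, the $i$-th term of \eqref{eq:tele} is at most $\sum_{j\ne k}d_{ji}+\kappa(\tau_i+\Delta_i)$. This proves \eqref{eq:cost}.

{\em Step 4: the gain from structured interference.}
We claim that
\begin{equation}\label{eq:gain}
\Delta\le\alpha\tau+\frac{2\chi}{u}\sum_ja_{kj}d_j .
\end{equation}
The reference variance of $J_i$ is $q_k=\sum_ja_{kj}^2\le\chi^2$. (If $q_k$ or $r_k$ is zero, omit $J_i$ or $A_i$ below.) Split $Z^\circ_{ki}=Z'+Z''$ into independent halves. By \eqref{eq:T}, data processing, the chain rule and \eqref{eq:stam},
\begin{align*}
\Delta_i&\le\D(A_i+Z'|W,V_i)+\D(J_i+Z''|A_i,W,V_i)\\
&\le\frac{r_k}{r_k+u/2}\,\D(A_i|W,V_i)+\frac{q_k}{q_k+u/2}\,\D(J_i|A_i,W,V_i).
\end{align*}
Both fractions are at most $\alpha$. By \eqref{eq:ci},
\begin{align*}
\D(A_i|W,V_i)&=I(A_i;Y_{i+1}^N|W,B^{i-1}),\\
\D(J_i|A_i,W,V_i)&=I(J_i;Y_{i+1}^N|A_i,W,B^{i-1})+\D(J_i|B^{i-1}).
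\end{align*}
The two mutual informations add up to at most $\tau_i$, because $(A_i,J_i)$ is a function of $(W,B^i)$. Hence $\Delta_i\le\alpha\tau_i+(2/u)\,q_k\D(J_i|B^{i-1})$.

Given $B^{i-1}$, the summands of $J_i$ are independent. We apply \eqref{eq:stam} to their centered parts and the Cauchy--Schwarz inequality to their means. Using $a_{kj}^2\le\chi a_{kj}$ and \eqref{eq:mean}, we get
\[
q_k\D(J_i|B^{i-1})\le\sum_ja_{kj}^2\Big(d_{ji}-\frac{\E|m_{ji}|^2}{p_j}\Big)
+\chi\sum_ja_{kj}\frac{\E|m_{ji}|^2}{p_j}\le\chi\sum_ja_{kj}d_{ji}.
\]
This proves \eqref{eq:gain}.

{\em Step 5: the gain from correlated inputs.}
Let $v_j=N\snr_j-\sum_i\E|X_{ji}|^2\ge0$ be the unused energy. By \eqref{eq:ci}, $\E[X_{ji}X_{li}^*]=\E[m_{ji}m_{li}^*]$ for $j\ne l$. With \eqref{eq:mean}, this gives
\begin{align*}
\xi_k:=\sum_i\big(\E|T_{ki}|^2-\sigma_k^2\big)
&=\sum_i\E\Big|\sum_jH_{kj}m_{ji}\Big|^2-\sum_j|H_{kj}|^2\Big(v_j+\sum_i\E|m_{ji}|^2\Big)\\
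&\ge-\sum_ja_{kj}^2\Big(\frac{v_j}{p_j}+d_j\Big),\\
\xi_k':=2\,\mathrm{Re}\sum_i\E[T_{ki}X_{ki}^*]
&\le2\sum_j|H_{kj}|\sqrt{p_jd_j\,p_kd_k}\le\sqrt{p_k}\sum_ja_{kj}(d_j+d_k).
\end{align*}
Now $\varrho_k=(\xi_k'-v_k)/\Pi_k-(\sigma_k^{-2}-\Pi_k^{-1})\xi_k$. Here $0\le\sigma_k^{-2}-\Pi_k^{-1}\le1$, and $1+\snr_k\le\Pi_k\le p_k$ because $\lambda<1$. Thus
\begin{equation}\label{eq:mom}
\varrho_k\le-\frac{v_k}{p_k}+\sum_ja_{kj}^2\Big(\frac{v_j}{p_j}+d_j\Big)+g\sum_ja_{kj}(d_j+d_k).
\end{equation}

{\em Step 6: the cost exceeds the gains.}
We have $t\le1$ and $t\kappa=(1-\alpha)/(1+\alpha)$. Using $\D(Y^N)\ge t\,\D(Y^N)$, then \eqref{eq:cost}, then \eqref{eq:gain},
\[
-\D(Y^N)-\tau+\Delta\le-td_k+\frac{2}{1+\alpha}(\Delta-\alpha\tau)
\le-td_k+\frac{4\chi}{u}\sum_ja_{kj}d_j .
\]
Insert this and \eqref{eq:mom} in \eqref{eq:id}, multiply by $\mu_k\le1$, and sum over $k$. All row and column sums of $(a_{kj})$ are at most $\chi$, so
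\[
\sum_k\mu_k\big[I(W_k;Y_k^N)-N\tin_k\big]
\le\sum_k(\omega-\mu_kt)\,d_k+\sum_k(\chi^2-\mu_k)\frac{v_k}{p_k}.
\]
The right side is nonpositive because $\mu_k\ge\omega/t\ge\chi^2$. Fano's inequality now gives \eqref{eq:weighted}.
\end{IEEEproof}

The next proof trades the information that $\mathsf{Tx2}$ fails to decode against the noise that it forwards. For relay channels ($R_2=0$), trade-offs of this kind underlie \cite{LO,EGN}. Here the relay also has a message of its own, which can mask the forwarded noise. We handle this with an EPI argument in the style of \cite{WVA}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:strong}]
Signals without a time index are now length-$N$ sequences. The region \eqref{eq:region} is closed, so by Fano's inequality it suffices to show that it contains the pair $R_k:=I(W_k;Y_k)/N$ for every code. Define $y$ by $R_2=\log(1+\snr_2y)$. Let $x$ and $y'$ be the time averages of $\E\,\mathrm{Var}(X_{1i}|\Yf^{i-1})$ and $\E\,\mathrm{Var}(X_{2i}|\Yf^{i-1})$. With a fresh noise $Z\sim\Nc_1$, put
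\[
\Phi(\ell|U)=\tfrac1N\,I\big(X_2;\sqrt\ell X_2+Z\,\big|\,U\big).
\]
For $\beta\in(0,1]$, the conditional EPI gives ${\rm e}^{\Phi(\beta\ell|U)}\ge1-\beta+\beta\,{\rm e}^{\Phi(\ell|U)}$. Convexity of the exponential, applied with the weight $\beta(1+\ell z)/(1+\beta\ell z)\ge\beta$, then shows that for $z,c\ge0$
\begin{equation}\label{eq:scale}
\Phi(\ell|U)\ge\log(1+\ell z)+c\quad\Longrightarrow\quad
\Phi(\beta\ell|U)\ge\log(1+\beta\ell z)+\beta c .
\end{equation}

{\em Step 1: second moments.}
Since $W_2$ is independent of $(W_1,\Yf)$,
\begin{equation}\label{eq:R2}
R_2\le\tfrac1NI(W_2;\sqrt{\snr_2}X_2+Z|W_1)\le\Phi(\snr_2|W_1,\Yf)\le\log(1+\snr_2y'),
\end{equation}
so $y\le y'\le1$. The inputs $X_{1i},X_{2i}$ are independent given $\Yf^{i-1}$. By Cauchy--Schwarz, their average correlation is therefore at most $\sqrt{(1-x)(1-y)}$ in modulus. Hence
\begin{equation}\label{eq:mac}
R_1\le\log\Lambda_1\big(\sqrt{(1-x)(1-y)}\big)-\Phi(\inr_2|W_1),\qquad
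I(W_1;\Yf)\le N\log(1+\Cc x).
\end{equation}

{\em Step 2: the gain from forwarded noise.}
Split $Z_1=Z'+Z''$ into independent halves, so that $Y_1=Y'+Y''$ with $Y'=\sqrt{\snr_1}X_1+Z'$ and $Y''=\sqrt{\inr_2}\,{\rm e}^{{\rm j}\theta_2}X_2+Z''$. Let $V=Y''$ if $\snr_2\ge2\inr_2$, and $V=(Y'',W_2)$ otherwise. Put $c=I(\Yf;V|W_1)/N$.

Apply Lemma~\ref{lem:dp} for each value of $(W_1,V)$, with $X=X_1$, $E=\Zf/\sqrt\Cc$, $E'=Z'/\sqrt{\snr_1}$, and with $Q$ the law of $\Yf/\sqrt\Cc$ given $V$ alone. Here $a/b=2\snr_1/\Cc\le1/2$. The noise $E'$ keeps its nominal law, so we may let $\kappa'\to\infty$ and $\kappa\downarrow1$. After averaging, the left side is at least $I(W_1;Y'|V)$, and so
\[
I(W_1;Y'|V)\le I(W_1;\Yf|V)+Nc .
\]
Add $I(W_1;V)$ to both sides and use the Markov chain $W_1-\Yf-V$. This gives
\begin{equation}\label{eq:f1}
R_1\le\log(1+\Cc x)+c .
\end{equation}

{\em Step 3: the cost of forwarded noise.}
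We claim that
\begin{equation}\label{eq:waste}
\Phi(\inr_2|W_1)\ge\log\big(1+\min\{\snr_2,\inr_2\}y\big)+c/2 .
\end{equation}
If $\snr_2\ge2\inr_2$, then \eqref{eq:R2} and \eqref{eq:scale} give
\[
\Phi(2\inr_2|W_1)=c+\Phi(2\inr_2|W_1,\Yf)\ge c+\log(1+2\inr_2y),
\]
and \eqref{eq:scale} with $\beta=1/2$ yields \eqref{eq:waste}. Otherwise $c=\Phi(2\inr_2|W_1,W_2)$. For $\ell=\max\{\snr_2,\inr_2\}<2\inr_2$, the same two facts give
\[
\Phi(\ell|W_1)=\tfrac1NI(W_2;\sqrt\ell X_2+Z|W_1)+\Phi(\ell|W_1,W_2)
\ge\log(1+\snr_2y)+\frac{\ell c}{2\inr_2}.
\]
This is \eqref{eq:waste} if $\ell=\inr_2$. If $\ell=\snr_2$, apply \eqref{eq:scale} with $\beta=\inr_2/\snr_2$.

{\em Step 4: eliminating $c$.}
Let $f_1(x)$ and $f_2(x)$ be the two bounds on $R_1$ in \eqref{eq:region}, with $y$ fixed. By \eqref{eq:mac}--\eqref{eq:waste}, $R_1\le f_1(x)+c$ and $R_1\le f_2(x)-c/2$. The function $f_1$ increases, $f_2$ does not increase, $f_1(0)\le f_2(0)$ and $f_1(1)>f_2(1)$. They therefore meet at some $x^*\in[0,1)$, and it suffices to show that $R_1\le f_1(x^*)=f_2(x^*)$. This is immediate if $x\ge x^*$.

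For $z\le x^*$, write $\Lambda=\Lambda_1(\sqrt{(1-z)(1-y)})$. Then
\[
1+\Cc z\le\Lambda\le1+\tfrac{\Cc}{2}\big(1+\sqrt{1-z}\big),
\]
which forces $\sqrt{1-z}\ge1/2$. Consequently
\[
f_1'(z)+2f_2'(z)=\frac{\Cc}{1+\Cc z}-\frac{2\sqrt{\snr_1\inr_2(1-y)}}{\Lambda\sqrt{1-z}}
\ge\frac{\Cc-4\sqrt{\snr_1\inr_2}}{1+\Cc z}\ge0 .
\]
So for $x<x^*$ we have $3R_1\le f_1(x)+2f_2(x)\le3f_1(x^*)$, as required.
\end{IEEEproof}

\section{Capacity results}
\label{sec:cap}

\subsection{Weak cooperation}

Let $\|G\|$ be the spectral norm. Let $\varphi=1/(1+\nu)\in[0,1)$ measure the quality of the output feedback, and let $\varepsilon$ be the largest row or column sum of the matrix $\big(|H_{kj}|\sqrt{1+\snr_j}\big)$.

\begin{theorem}\label{th:sum}
Suppose that
\[
\eta:=1-\|G\|^2-\varphi>0\qquad\text{and}\qquad
\varepsilon\le\varepsilon_0:=\frac{(1-\varphi)\,\eta}{100}.
\]
Then, for every $K$ and all powers, the sum-capacity of the channel \eqref{eq:model} is
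\[
\sum_{k=1}^K\log\Big(1+\frac{\snr_k}{1+\sum_{j\ne k}|H_{kj}|^2\snr_j}\Big).
\]
Moreover, TIN maximizes $\sum_k\mu_kR_k$ over the capacity region for all weights $\mu_k\in[\varepsilon/\varepsilon_0,1]$.
\end{theorem}

\begin{IEEEproof}
We apply Theorem~\ref{th:weak} with $\delta=\eta/4$ and $s=1-\eta/2\ge1/2$. Write $\zeta=1-\varphi$. Since $\|H\|\le\varepsilon$ and $(1-\delta+\nu)^{-1}\le\varphi/(1-\delta)\le\varphi+\eta/3$, the left side of \eqref{eq:fisher} has norm at most $1-\eta+\eta/3+4\varepsilon^2/\eta\le s$.

Next, $u\ge3\zeta/4$, $\chi\le\sqrt2\,\varepsilon$ and $g\le\sqrt2$. It follows that $\alpha\le1-u/2$ and $\lambda\le s(1+\varepsilon^2)\le1-0.49\,\eta$. Therefore
\[
t\ge\frac u4\cdot\frac{0.49\,\eta}{2}\ge0.045\,\zeta\eta,\qquad
\omega\le\frac{13\varepsilon^2}{\zeta}+4\varepsilon\le4.13\,\varepsilon .
\]
Thus $\omega/t\le\varepsilon/\varepsilon_0\le1$ and \eqref{eq:weighted} holds. TIN meets it with equality.
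\end{IEEEproof}

Consider two users, where $\mathsf{Tx}k$ is overheard at signal-to-noise ratio $\Cc_k$ and causes interference of power $\inr_k$. Then $\|G\|^2=\max_k\Cc_k/\snr_k$ and $\varepsilon^2=\max_k\inr_k(1+1/\snr_k)$. Without output feedback, $\eta>0$ means exactly that $\Cc_k<\snr_k$ for both $k$. Without cooperation links, it holds for every $\nu>0$. If $\varepsilon\le\varepsilon_0/2$, the theorem also gives the exact maxima of $2R_1+R_2$ and $R_1+2R_2$, the quantities bounded in \cite{CTKS}.

The constant $100$ is conservative. For $\snr_k=100$, $\Cc_k=25$, $\inr_k=0.05$ and $\nu=\infty$, Theorem~\ref{th:weak} with $\delta=0.02$ and $s=0.275$ has $t>0.44$ and $\omega<0.31$, so TIN is sum-rate optimal. Some restriction on the interference is unavoidable. For the symmetric channel with $\inr=\snr^{a}$ and $\Cc=\snr^{b}$, where $0<a<1/2$ and $0<b<1$, cooperation increases the generalized degrees of freedom \cite{CTKS,CTK}.

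Neither threshold on the quality of the overheard signals can be improved.

\begin{proposition}\label{pr:sharp}
The two-user sum-capacity is strictly larger than $\tin_1+\tin_2$ in each of the following cases.

a) The channel is \eqref{eq:uni}, $(\inr_1,\inr_2)\ne(0,0)$, and $\Cc>\snr_1/(1+\inr_2)$. This includes every $\Cc>\snr_1$.

b) $\snr_1=\snr_2=\snr$, $H_{12}=H_{21}=\gamma>0$ is small enough, and each source has noiseless feedback from its own destination.
\end{proposition}

\begin{IEEEproof}
a) Case A with $x=y=1$ gives the TIN rates, and \eqref{eq:df} is slack. Lower $x$ slightly, so that \eqref{eq:df} stays slack. If $\inr_1>0$, this increases \eqref{eq:A} and leaves $R_1$ unchanged. If $\inr_1=0$, also lower $y$. Then $R_1$ grows by an amount of order $\sqrt{1-y}$, while $R_2$ falls by $O(1-y)$.

b) We correlate the inputs through the estimation errors of the destinations, as in \cite{Kramer}. Group the channel uses in pairs. In the first use, $\mathsf{Tx}k$ sends $X_{k1}=U_{k1}\sim\Nc_\snr$ and computes $E_k=X_{k1}-wY_{k1}$, where $w=\snr/(\snr+\sigma^2)$ and $\sigma^2=1+\gamma^2\snr$. In the second use it sends $X_{k2}=(-1)^kE_k+U_{k2}$, where the independent Gaussian $U_{k2}$ brings the power up to $\snr$. This creates a memoryless IC with inputs $U_k=(U_{k1},U_{k2})$, in which the rates $\frac12I(U_k;Y_{k1},Y_{k2})$ are achievable.

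A direct computation gives $\E[E_1E_2^*]=-2\gamma w^2\sigma^2$, so $\E|Y_{k2}|^2=\snr+\sigma^2+4\gamma^2w^2\sigma^2$. The output $Y_{k1}$ is uncorrelated with $E_k$ and has covariance $O(\gamma)$ with the other error, so $\E[Y_{k2}Y_{k1}^*]=O(\gamma^2)$. Finally, $h(Y_{k1},Y_{k2}|U_k)\le h(T_{k1})+h(T_{k2})=2\log(\pi{\rm e}\sigma^2)$. Hence
\[
I(U_k;Y_{k1},Y_{k2})\ge2\tin_k+\log\Big(1+\frac{4\gamma^2w^2\sigma^2-O(\gamma^4)}{\snr+\sigma^2}\Big),
\]
which exceeds $2\tin_k$ for small $\gamma$.
\end{IEEEproof}

\subsection{Strong cooperation}

\begin{theorem}\label{th:region}
Consider the channel \eqref{eq:uni} with $\inr_2>0$ and $\Cc\ge4\max\{\snr_1,\inr_2\}$. Its capacity region is the union of \eqref{eq:region} over $x,y\in[0,1]$ if
\begin{equation}\label{eq:vs}
\Lambda_2(\rho)\ge\frac{1+\snr_2}{1+\min\{\snr_2,\inr_2\}}\,\Lambda_1(\rho)\qquad\text{for }\rho\in\{0,1\}.
\end{equation}
The same holds if $\inr_1=0$ and $\inr_2\le\snr_2$.
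\end{theorem}

\begin{IEEEproof}
The converse is Theorem~\ref{th:strong}. A pair in \eqref{eq:region} satisfies \eqref{eq:df}. It satisfies the first condition for $\mathsf{Rx1}$ if $\inr_2\le\snr_2$, and the second one otherwise. If $\inr_1=0$ and $\inr_2\le\snr_2$, it is therefore achieved by Case A. Both sides of \eqref{eq:vs} are affine in $\rho$, so \eqref{eq:vs} extends to all $\rho\in[0,1]$. Under \eqref{eq:vs} we thus have
\[
R_1+R_2\le\log\frac{(1+\snr_2y)\,\Lambda_1(\rho)}{1+\min\{\snr_2,\inr_2\}y}\le\log\Lambda_2(\rho),
\]
so \eqref{eq:B} holds and Case B applies.
\end{IEEEproof}

For any $\snr_1,\snr_2,\inr_2$ and any phases, the hypotheses hold once $\Cc$ and $\inr_1$ are large enough. They thus cover an open set of fully connected channels. For $\inr_2\ge\snr_2$, \eqref{eq:vs} is a very strong interference condition of the type found in \cite{MYK}. For the symmetric channel of \cite{CTKS} with $\theta_1+\theta_2=0$, Theorem~\ref{th:region} gives the capacity region whenever $\snr\le\inr\le\Cc/4$, at every signal-to-noise ratio.

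\section{Conclusions}

We determined the sum-capacity of the $K$-user Gaussian IC with source cooperation and noisy feedback in an explicit regime of weak interference, where the overheard signals are best ignored. For two users and vanishing interference, cooperation starts to help precisely when a cooperation link overtakes the corresponding direct link. We also determined the capacity region with strong unilateral cooperation on an open set of channels. The exact capacity remains open outside these regimes, in particular when the cooperation is strong and both interfering links are weak and nonzero.

\end{document}
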